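\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\phi}{\varphi}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\wt}{\widetilde}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\title{The Axler--Zheng Theorem via Pointwise Domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Axler and Zheng showed that the Berezin transform detects compactness of finite
sums of finite products of Toeplitz operators on the Bergman space of the disk.
We give a short, self-contained proof of their theorem, including all six of its
equivalent conditions. Such an operator is dominated pointwise by a power of the
integral operator whose kernel is the modulus of the Bergman kernel. Passing to
the next power gains an arbitrarily small factor near the boundary. This
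observation replaces the Schur test, the Forelli--Rudin estimates, and the
localization arguments of earlier proofs.
\end{abstract}

\section{Introduction}

Write $D$ for the open unit disk and $dA$ for area measure divided by $\pi$. The
norm of $L^p = L^p(D,dA)$ is denoted by $\|\cdot\|_p$, and the inner product of
$L^2$ by $\ip{\cdot\,,\cdot}$. The analytic functions in $L^2$ form the
\emph{Bergman space} $L^2_a$. Its reproducing kernels and their normalizations
are
\[
K_z(w) = \frac{1}{(1-\bar z w)^2}, \qquad
k_z = \frac{K_z}{\|K_z\|_2} = (1-|z|^2)K_z .
\]
Thus the orthogonal projection $P \colon L^2 \to L^2_a$ is given by
$(Pf)(z) = \ip{f,K_z}$.

Each $u \in L^\infty$ determines a \emph{Toeplitz operator} $T_uf = P(uf)$ on
$L^2_a$. Each bounded operator $S$ on $L^2_a$ has a \emph{Berezin transform}
$\wt S(z) = \ip{Sk_z,k_z}$.

Axler and Zheng \cite{AZ} proved that, for a finite sum $S$ of finite products of
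Toeplitz operators, compactness is equivalent to the vanishing of $\wt S$ at
$\partial D$. We give a simpler proof, based on the operator
\[
(Qf)(z) = \ip{f,|K_z|} = \int_D \frac{f(w)}{|1-\bar z w|^2}\,dA(w).
\]
The only norm estimate needed is the classical boundedness of $Q$ on $L^p$, and a
proof of that is included. The new ingredient is that $Q^n1$ is negligible in
comparison with $Q^{n+1}1$ near $\partial D$.

In Section~2 we state the theorem and compare the argument with earlier ones.
Three lemmas are proved in Section~3, and the theorem is deduced from them in
Section~4.

\section{Discussion of the Theorem}

The statement involves the automorphisms $\phi_z(w) = (z-w)/(1-\bar z w)$ of $D$,
for $z \in D$. Each is its own inverse, and $\phi_z' = -k_z$. Put
\[
U_zf = (f\circ\phi_z)\,\phi_z', \qquad S_z = U_zSU_z .
\]
By a change of variables and the chain rule, $U_z$ is an isometry of $L^2_a$ whose
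square is the identity. It is therefore unitary and self-adjoint.

Here is Theorem~2.2 of \cite{AZ}.

\begin{theorem}[Axler and Zheng]\label{main}
Let $S$ be a finite sum of finite products of Toeplitz operators with symbols in
$L^\infty$. The six conditions below, in which all limits are taken as
$z \to \partial D$, are equivalent:
\begin{itemize}
\item[\textup{(a)}] $S$ is compact;
\item[\textup{(b)}] $\|Sk_z\|_2 \to 0$;
\item[\textup{(c)}] $\wt S(z) \to 0$;
\item[\textup{(d)}] $S_z1 \to 0$ weakly in $L^2_a$;
\item[\textup{(e)}] $\|S_z1\|_2 \to 0$;
\item[\textup{(f)}] $\|S_z1\|_p \to 0$ whenever $1<p<\infty$.
\end{itemize}
\end{theorem}

The main difficulty is to get from information about the single functions $S_z1$
to compactness. In \cite{AZ}, the functions $S_z1$ are first bounded in $L^p$ by
means of the $L^p$ boundedness of $P$. A second estimate is then derived from
H\"older's inequality with exponent $6$ and an integral bound of Forelli--Rudin
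type. That estimate feeds a Schur test, which shows that $S$ is a norm limit of
Hilbert--Schmidt operators.

Engli\v{s} \cite{En} extended the equivalence of (a) and (c) to bounded symmetric
domains, and Su\'arez \cite{Su} extended it to the norm-closed Toeplitz algebra of
the ball. Simpler proofs of Su\'arez's result were found by Mitkovski and Wick
\cite{MW} and by Isralowitz, Mitkovski, and Wick \cite{IMW}. The latter authors
prove a uniform tail version of the Forelli--Rudin estimates, show that it passes
to Toeplitz operators and then to products, and finish with a covering lemma and a
Schur test.

For finite sums of finite products, the most economical earlier proof that we know
is that of Mitkovski, Stockdale, Wagner, and Wick (\cite{MSWW}, Theorem~1.16). It
uses a compactness criterion of Riesz--Kolmogorov type, and it still relies on the
tail estimates of \cite{IMW} and their stability under products. Recently Li and
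Wang \cite{LW} treated a single Toeplitz operator, for a large class of radial
weights, by a different method based on a polynomial frame.

The proof below needs no second integral estimate, no tail estimates, and no
covering. Its outline is as follows. If the products in $S$ have at most $n$
factors, then all the functions $|S_z1|$ lie below one fixed multiple of $Q^n1$.
Hence, if they tend to $0$ locally uniformly, they eventually lie below
$\epsilon Q^{n+1}1$ on the whole disk. M\"obius invariance turns this into
\[
|(S^*f)(z)| \le \epsilon\,(Q^{n+2}|f|)(z)
\]
for all $f \in L^2_a$ and all $z$ near $\partial D$. Compactness follows because
$Q$ is bounded on $L^2$.

Several parts of the argument are borrowed. The use of $S_z1$, and of a uniform
bound for these functions, comes from \cite{AZ}. Bounding a Toeplitz operator by
taking absolute values inside the integral is standard; see, for example,
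Proposition~2.2 of \cite{IMW}. The weak limit argument for
(c)~$\Rightarrow$~(d) is also known; see Proposition~2.7 of \cite{IMW}. The
concluding deduction of compactness from uniformly small integrals near
$\partial D$ is the familiar principle developed in \cite{MSWW}. What we have not
seen elsewhere is the use of one extra power of $Q$ to produce the small factor.

The hypothesis on $S$ enters only through an inequality of the form
$|Sf| \le c\,Q^n|f|$. Examples in \cite{AZ} show that the theorem fails for
general bounded operators. Since $c$ and $n$ are not controlled under norm limits,
our argument does not give Su\'arez's extension.

\section{Some Lemmas}

Because $K_z$ is bounded, $(Qf)(z)$ is defined for every $f \in L^1$ and every
$z \in D$. The kernel of $Q$ is positive and symmetric. Thus $Q$ preserves
inequalities and, by the first lemma, is a self-adjoint operator on $L^2$.

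That lemma is classical \cite{FR}. We prove it by the usual method for homogeneous
kernels (\cite{HLP}, Chapter~IX), applied to integral means; see \cite{Fe} for
related estimates.

\begin{lemma}\label{bounded}
The operator $Q$ is bounded on $L^p$ for $1<p<\infty$.
\end{lemma}

\begin{proof}
It suffices to consider $f \ge 0$. Write points of $D$ as
$\sqrt{1-x}\,e^{i\theta}$, so that $dA = dx\,d\theta/2\pi$. For $0<x<1$, let
$M_f(x)$ be the norm of $f(\sqrt{1-x}\,e^{i\theta})$ in $L^p(d\theta/2\pi)$, and
let $M_f(x) = 0$ for $x \ge 1$. Then $\|f\|_p$ is the norm of $M_f$ in
$L^p(0,\infty)$. With $\rho = \sqrt{(1-x)(1-y)}$, we have
\[
(Qf)(\sqrt{1-y}\,e^{i\psi})
= \int_0^1\!\!\int_0^{2\pi}
\frac{f(\sqrt{1-x}\,e^{i(\psi+\theta)})}{|1-\rho e^{i\theta}|^2}\,
\frac{d\theta}{2\pi}\,dx .
\]
The mean of $|1-\rho e^{i\theta}|^{-2}$ is $1/(1-\rho^2) \le 1/\max(x,y)$.
Minkowski's inequality, applied in the variable $\psi$, therefore gives
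\[
M_{Qf}(y) \le \int_0^\infty \frac{M_f(x)}{\max(x,y)}\,dx
= \int_0^\infty \frac{M_f(ty)}{\max(t,1)}\,dt .
\]
Applied in the variable $y$, it gives
\[
\|Qf\|_p \le \|f\|_p \int_0^\infty \frac{t^{-1/p}}{\max(t,1)}\,dt
= \frac{p^2}{p-1}\,\|f\|_p . \qedhere
\]
\end{proof}

The next lemma is the source of the small factor.

\begin{lemma}\label{growth}
For each integer $n \ge 0$, we have $Q^n1 \ge 1$ and
\[
\frac{(Q^n1)(w)}{(Q^{n+1}1)(w)} \to 0 \quad\text{as } w \to \partial D .
\]
\end{lemma}

\begin{proof}
By orthogonality of the monomials, $(Q1)(w) = \sum_{m=0}^\infty |w|^{2m}/(m+1)$.
This is at least $1$ and tends to $\infty$ as $w \to \partial D$. Hence
$1 \le Q1 \le Q^21 \le \cdots$, and the limit holds for $n=0$.

Assume that it holds for $n$. Given $\epsilon>0$, choose $r<1$ so that
$Q^n1 \le \epsilon Q^{n+1}1$ outside $rD$. Since $|K_w| \le (1-r)^{-2}$ on $rD$,
\[
(Q^{n+1}1)(w) = \ip{Q^n1,|K_w|}
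\le \epsilon\,(Q^{n+2}1)(w) + \frac{\|Q^n1\|_1}{(1-r)^2}.
\]
The last term is finite by Lemma~\ref{bounded} and does not depend on $w$. Divide
by $(Q^{n+2}1)(w)$, which tends to $\infty$. The upper limit of
$Q^{n+1}1/Q^{n+2}1$ at $\partial D$ is then at most $\epsilon$, so it is $0$.
\end{proof}

The last lemma records the standard M\"obius invariance of $Q$ and of the Berezin
transform. For $f \in L^2$, put $V_zf = (f\circ\phi_z)\,|\phi_z'|$. Like $U_z$,
the operator $V_z$ is self-adjoint and its square is the identity. It preserves
inequalities, and $|U_zf| = V_z|f|$ for $f \in L^2_a$. Since $U_z1 = -k_z$, every
bounded operator $S$ on $L^2_a$ satisfies
\begin{equation}\label{transfer}
V_z1 = |k_z|, \qquad V_z|S_z1| = |Sk_z| .
\end{equation}

\begin{lemma}\label{invariance}
For $z \in D$, we have $QV_z = V_zQ$ on $L^2$, and $\wt{S_z} = \wt S\circ\phi_z$
for every bounded operator $S$ on $L^2_a$.
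\end{lemma}

\begin{proof}
For $f \in L^2_a$ we have $\ip{f,U_zK_w} = (U_zf)(w) = \phi_z'(w)f(\phi_z(w))$.
Thus
\[
U_zK_w = \overline{\phi_z'(w)}\,K_{\phi_z(w)} .
\]
In particular, the unit vector $U_zk_w$ is a unimodular multiple of
$k_{\phi_z(w)}$, which proves the second assertion. Taking absolute values in the
same identity, we get, for $f \in L^2$,
\[
(QV_zf)(w) = \ip{f,V_z|K_w|}
= |\phi_z'(w)|\,\ip{f,|K_{\phi_z(w)}|} = (V_zQf)(w). \qedhere
\]
\end{proof}

\section{The Proof}

We establish the cycle
\[
\text{(a) $\Rightarrow$ (b) $\Rightarrow$ (c) $\Rightarrow$ (d)
$\Rightarrow$ (f) $\Rightarrow$ (e) $\Rightarrow$ (a).}
\]

\begin{proof}[Proof of Theorem~\ref{main}]
By inserting factors $T_1 = I$, we may assume that all the products in $S$ have
the same length $n$. The formula $(T_uf)(w) = \ip{uf,K_w}$ shows that
$|T_uf| \le \|u\|_\infty Q|f|$. Hence there is a constant $c$ such that
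$|Sf| \le c\,Q^n|f|$ for all $f \in L^2_a$. Take $f = k_z$ and apply $V_z$. By
\eqref{transfer} and Lemma~\ref{invariance},
\begin{equation}\label{majorant}
|S_z1| \le c\,Q^n1 \quad\text{for all } z \in D .
\end{equation}

\medskip
(a) $\Rightarrow$ (b) $\Rightarrow$ (c). For a polynomial $f$, we have
$\ip{f,k_z} = (1-|z|^2)f(z) \to 0$ as $z \to \partial D$. So the unit vectors
$k_z$ tend weakly to $0$, and (a) gives (b). The Cauchy--Schwarz inequality then
gives~(c).

\medskip
(c) $\Rightarrow$ (d). Let $z_j \to \partial D$. The operators $S_{z_j}$ all have
norm $\|S\|$, so along a subsequence they converge in the weak operator topology
to some $R$. It is enough to show that $R1 = 0$ for every such limit. For fixed
$w \in D$,
\[
1-|\phi_{z_j}(w)|^2 = \frac{(1-|z_j|^2)(1-|w|^2)}{|1-\bar z_jw|^2} \to 0 .
\]
By Lemma~\ref{invariance} and (c), $\wt R(w) = \lim \wt S(\phi_{z_j}(w)) = 0$.
Writing $e_m(\lambda) = \lambda^m$ and expanding $K_w$, we obtain
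\[
0 = \ip{RK_w,K_w}
= \sum_{l,m=0}^\infty (l+1)(m+1)\ip{Re_l,e_m}\,\bar w^{\,l}w^m
\quad\text{for all } w \in D .
\]
Applying $\partial^m/\partial w^m$ at $w=0$ gives $\ip{R1,e_m} = 0$ for every $m$.
Thus $R1 = 0$.

\medskip
(d) $\Rightarrow$ (f) $\Rightarrow$ (e). By (d), $(S_z1)(w) = \ip{S_z1,K_w} \to 0$
for each $w \in D$. The majorant in \eqref{majorant} belongs to $L^p$ by
Lemma~\ref{bounded}, so dominated convergence gives (f). Condition (e) is the case
$p=2$.

\medskip
(e) $\Rightarrow$ (a). Fix $\epsilon>0$. By \eqref{majorant} and
Lemma~\ref{growth}, there is an $r<1$ such that $|S_z1| \le \epsilon Q^{n+1}1$
outside $rD$, for all $z \in D$. Inside $rD$ we have
$|S_z1| \le \|S_z1\|_2/(1-r^2)$. By (e), there is an $s<1$ such that this is at
most $\epsilon$ whenever $s \le |z| < 1$. Since $Q^{n+1}1 \ge 1$, for such $z$ we
have
\[
|S_z1| \le \epsilon\,Q^{n+1}1 \quad\text{on all of } D .
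\]
Apply $V_z$ and divide by $1-|z|^2$. By \eqref{transfer} and
Lemma~\ref{invariance}, the result is $|SK_z| \le \epsilon\,Q^{n+1}|K_z|$. Because
$Q$ is self-adjoint, it follows that
\begin{equation}\label{small}
|(S^*f)(z)| = |\ip{f,SK_z}|
\le \epsilon\,\ip{Q^{n+1}|f|,|K_z|} = \epsilon\,(Q^{n+2}|f|)(z)
\end{equation}
for $f \in L^2_a$ and $s \le |z| < 1$.

Now let $f_j \to 0$ weakly in $L^2_a$, with $\|f_j\|_2 \le 1$. On $sD$, the
functions $S^*f_j$ tend to $0$ pointwise and are uniformly bounded. On the rest of
$D$ they satisfy \eqref{small}. Hence
\[
\limsup_{j\to\infty} \|S^*f_j\|_2 \le \epsilon\,\|Q\|^{n+2},
\]
where $\|Q\|$ is the norm of $Q$ on $L^2$. As $\epsilon$ was arbitrary,
$\|S^*f_j\|_2 \to 0$. So $S^*$ is compact, and therefore so is $S$.
\end{proof}

\end{document}
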